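\documentclass[graybox]{svmult}

\newtheorem{ques}{Question}

\usepackage{amssymb,amsmath}
\usepackage{mathptmx}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\meas}{\mathrm{meas}}

\begin{document}

\title*{On totally distinct and almost increasing differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{Erd\H{o}s conjectured that $n$ real numbers with increasing consecutive differences determine $n^{2-o(1)}$ sums. For every $\delta>0$ we construct sets $A=\{a_1<\cdots<a_n\}$ with
$$|A+A|\leq n^{2-c},\qquad c=c(\delta)>0,$$
in which all but $\delta n$ of the consecutive differences increase and, for every $h$, the differences $a_{i+h}-a_i$ are distinct. We prove that the second property alone gives the exponents $5/3$ for $A-A$ and $8/5$ for $A+A$ that were recently obtained for convex sets. For two sets of integers of polynomial size with the first property, the conjecture holds in the limit $\delta\to0$ if and only if the arithmetic Kakeya conjecture is true.}

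\section{Introduction}
\label{sec:1}

For finite $A,B\subset\R$ we write
\[
A\pm B=\{a\pm b : a\in A,\ b\in B\}.
\]
A set $A=\{a_1<a_2<\cdots<a_n\}$ is {\em convex} if its consecutive differences $d_i=a_{i+1}-a_i$ are strictly increasing. We write $X\ll Y$ for $X=O(Y)$, and $X\lesssim Y$ if this holds up to a fixed power of $\log n$. Our subject is a conjecture of Erd\H{o}s, recorded by Hegyv\'ari \cite{He}.

\begin{conjecture}\label{conv}
For every $\epsilon>0$, all convex sets $A$ satisfy
$$|A+A|\gg_\epsilon |A|^{2-\epsilon}.$$
\end{conjecture}

Hegyv\'ari proved a superlinear bound. Elekes, Nathanson and Ruzsa \cite{ENR} obtained $|A+B|\gg n^{3/2}$ for every $B$ of size $n$, and Schoen and Shkredov \cite{SS} obtained a larger exponent for $B=\pm A$. After a series of further improvements, Cushman, Demeter and Wu \cite{CDW} recently showed that
\begin{equation}\label{CDWbounds}
|A-A|\gg_\epsilon n^{5/3-\epsilon},\qquad |A+A|\gg_\epsilon n^{8/5-\epsilon}.
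\end{equation}

A parallel line of work asks how much of convexity is really needed. Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS} showed that the exponent $3/2$ requires only that the $d_i$ be distinct. This hypothesis does not imply Conjecture~\ref{conv}, by a construction of Ruzsa and Solymosi \cite{RS}. Schoen \cite{Sc} introduced a much stronger one. The set $A$ has {\em totally distinct consecutive differences} if, for every $h\geq1$,
\[
a_{i+h}-a_i=a_{j+h}-a_j\quad\text{implies}\quad i=j.
\]
Convex sets have this property, and Schoen proved that it gives $|A+A|\gg n^{3/2+c}$ for some $c>0$.

We may also keep monotonicity and allow a few exceptions. We call $A$ {\em $\delta$-convex} if the sequence $d_1,\ldots,d_{n-1}$ becomes strictly increasing when at most $\delta n$ of its terms are deleted. Our main result is that the conjectured bound fails by a power even if both hypotheses are assumed.

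\begin{theorem}\label{main}
For every $\delta>0$ there is a $c>0$ with the following property. There are arbitrarily large $\delta$-convex sets $A\subset\Z$ with totally distinct consecutive differences such that
\[
|A+A|\leq |A|^{2-c}.
\]
\end{theorem}

The idea is as follows. If $Q$ has many prime factors, the pairs $(x,x^2 \bmod Q)$ have few sums. However, a coincidence between two sums forces $Q$ to divide $2(x_1-x_3)(x_1-x_4)$, so the four points cannot be close together. We keep only values of $x$ near a slowly bending curve. A coincidence whose indices also have equal sums then does have its four points close together, so it must be trivial. To get a power saving we work in number fields of large degree in which many primes split. This device comes from the disproof of the unit distance conjecture \cite{UD}. It was followed by the sum-product counterexample of \cite{BSSZ}, and we use it in the way Pohoata \cite{Po} did for the Elekes--R\'onyai problem.

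Our constant $c$ tends to zero with $\delta$. In the second part of the paper we ask whether this is unavoidable, and for sums of two sets we identify the question with a well known open problem. Let $F_k(N)$ be the least size of a set of integers that contains a $k$-term arithmetic progression with each of the common differences $1,\ldots,N$, and put
\[
\alpha_k=\liminf_{N\to\infty}\frac{\log F_k(N)}{\log N},\qquad \alpha=\lim_{k\to\infty}\alpha_k\leq 1.
\]
The arithmetic Kakeya conjecture of Katz and Tao, in the form given by Green and Ruzsa \cite{GR}, is that $\alpha=1$. Katz and Tao \cite{KT} proved $\alpha\geq 0.5969$. Let $s_\delta(n)$ be the least value of $|A+B|$ over $\delta$-convex sets $A,B\subset\{1,\ldots,n^3\}$ of size $n$.

\begin{theorem}\label{kakeya}
We have
\[
\lim_{\delta\to0}\ \liminf_{n\to\infty}\frac{\log s_\delta(n)}{\log n}=1+\alpha.
\]
In particular, this limit is $2$ if and only if the arithmetic Kakeya conjecture is true.
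\end{theorem}

Here $n^3$ can be replaced by $n^C$ for any fixed $C>2$. Thus a proof of the two-set form of Conjecture~\ref{conv} that tolerates a small proportion of misplaced differences would prove the arithmetic Kakeya conjecture. Even the exponent $8/5$ would improve the bound of Katz and Tao.

The proof of \eqref{CDWbounds} rests on the order structure of convex curves. In the last part of the paper we show that Schoen's hypothesis is enough.

\begin{theorem}\label{lower}
Let $A\subset\R$ be a set of size $n\geq2$ with totally distinct consecutive differences. Then
\[
|A-A|\gg \frac{n^{5/3}}{\log^2 n},\qquad |A+A|\gtrsim n^{8/5}.
\]
\end{theorem}

So the bounds \eqref{CDWbounds} hold throughout a class of sets in which Conjecture~\ref{conv} is false. The conjecture itself remains open, and we do not improve the known exponents for convex sets.

\section{A construction with few sums}
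\label{sec:2}

The source of the saving is already visible over the integers.

\begin{example}\label{ET}
Let $Q$ be a product of $t$ distinct odd primes and
$$A=\{2Qi+(i^2\bmod Q): 0\leq i<Q\}.$$
For $t=1$ this is the Sidon set of Erd\H{o}s and Tur\'an. If $i+j$ is fixed, then $i^2+j^2$ takes at most $(p+1)/2\leq 2p/3$ values modulo each prime $p$ dividing $Q$. Hence $|A+A|\leq 4(2/3)^t|A|^2$.
\end{example}

Green and Ruzsa \cite{GR} used quadratic residues in a similar way to bound $F_k(N)$. Our task is to keep this saving while arranging the two properties in Theorem~\ref{main}.

It suffices to construct a set of real numbers. Indeed, fix the sign (positive, negative or zero) of every integer combination $\sum c_ia_i$ with $\sum|c_i|\leq6$. The tuples with these signs form a nonempty, relatively open cone in a rational subspace, and so one of them consists of integers. We will use this remark again in Section~\ref{sec:4}.

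\subsubsection{Number fields}

We need a theorem of Hajir, Maire and Ramakrishna \cite{HMR}, as stated in \cite[Proposition 3.1]{Po}.

\begin{proposition}\label{tower}
There are a constant $\Delta_0$, an infinite set $\mathcal{P}$ of odd primes, and totally real number fields $K$ of arbitrarily large degree $D$, such that $|\mathrm{disc}\,K|\leq\Delta_0^D$ and every prime in $\mathcal{P}$ splits completely in $K$.
\end{proposition}

Let $K$ be such a field, with ring of integers $\OK$, norm $\Nm$ and embeddings $\sigma_1,\ldots,\sigma_D$. We regard $K$ as a subfield of $\R$ through $\sigma_1$, so $|x|$ and inequalities between elements of $K$ refer to this embedding. For $L\geq1$ and $z\in\R^D$ put
\[
\|z\|_L=\Big(\frac{(z_1/L)^2+z_2^2+\cdots+z_D^2}{D}\Big)^{1/2}.
\]
Inside this norm, $x\in K$ stands for $(\sigma_1(x),\ldots,\sigma_D(x))$. By the AM--GM inequality,
\begin{equation}\label{amgm}
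|\Nm(x)|\leq L\|x\|_L^D.
\end{equation}

\begin{lemma}\label{cover}
For every $L\geq1$ and $z\in\R^D$ there is an $x\in\OK$ with $\|x-z\|_L\leq\Delta_0L^{-1/D}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of vectors $(\sigma_1(x)/L,\sigma_2(x),\ldots,\sigma_D(x))$ with $x\in\OK$. Its dual consists of the vectors $(L\sigma_1(y),\sigma_2(y),\ldots,\sigma_D(y))$ with $y$ in the inverse different. A nonzero such $y$ has $|\Nm(y)|\geq\Delta_0^{-D}$, so by AM--GM every nonzero dual vector has Euclidean length at least $\sqrt{D}L^{1/D}/\Delta_0$. By Banaszczyk's transference theorem \cite{Ba}, the covering radius of a lattice in $\R^D$ times the length of the shortest nonzero dual vector is at most $D/2$. Thus $\Lambda$ has covering radius at most $\sqrt{D}\Delta_0L^{-1/D}$, and we divide by $\sqrt{D}$. \qed
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

\begin{proof}
Fix an integer $k\geq\max(2,1/\delta)$ and put $\Delta=\max(\Delta_0,k)$. Choose $t$ with
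\begin{equation}\label{choice}
(3/2)^t\geq10^6\Delta^7,
\end{equation}
and let $Q$ be a product of $t$ distinct primes from $\mathcal{P}$. Then $Q\geq3^t>100\Delta^2$. Take $K$ from Proposition~\ref{tower} with $D$ so large that
\begin{equation}\label{large}
4\Delta\sqrt{D}\leq D,\qquad 18D^2(36/50)^D<1.
\end{equation}
In particular $D>k$. Set
\[
L=Q^D,\qquad m=\big\lfloor (Q/(50\Delta^2))^D\big\rfloor,\qquad \phi(i)=D\Big(i+\frac{i^2}{m}\Big).
\]

{\em The set.} For $1\leq i\leq m$ we apply Lemma~\ref{cover} with the norm $\|\cdot\|_1$ to the point $(\phi(i),0,\ldots,0)$. This gives $x_i\in\OK$ with
\begin{equation}\label{xi}
|x_i-\phi(i)|\leq\Delta\sqrt{D}\leq \frac D4,\qquad \frac1D\sum_{j=2}^D\sigma_j(x_i)^2\leq\Delta^2.
\end{equation}
It follows that
\begin{equation}\label{spacing}
D(i-j)/2\leq x_i-x_j\leq4D(i-j)\qquad(j<i).
\end{equation}
Also $|x_i|\leq3Dm\leq L$, so $\|x_i\|_L\leq2\Delta$. Next we apply Lemma~\ref{cover} with the norm $\|\cdot\|_L$ to $x_i^2/Q$. After multiplying by $Q$ we obtain $y_i\in\OK$ with
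\[
y_i\equiv x_i^2 \pmod{Q\OK},\qquad \|y_i\|_L\leq\Delta.
\]

Let $V\subset\R^4$ consist of the $n=km$ vectors
\[
\mathbf{a}(i,u)=(x_i,\ u,\ y_i+ux_i,\ u^2),\qquad 1\leq i\leq m,\quad 0\leq u<k.
\]
For large $M$ the map $z\mapsto M^3z_1+M^2z_2+Mz_3+z_4$ is strictly increasing on the finite set $V+V$, ordered lexicographically. Let $A$ be the image of $V$. We may check all the claims in $V$, with the lexicographic order.

By \eqref{spacing}, the vector $\mathbf{a}(i,u)$ has index $k(i-1)+u+1$. The differences
\[
\mathbf{a}(i,u+1)-\mathbf{a}(i,u)=(0,\ 1,\ x_i,\ 2u+1)
\]
increase strictly with the index. There are only $m-1\leq\delta n$ other consecutive differences, so $A$ is $\delta$-convex.

{\em The sumset.} The sum $\mathbf{a}(i,u)+\mathbf{a}(j,v)$ is determined by $u$, $v$ and
\[
w=x_i+x_j,\qquad z=y_i+y_j+ux_i+vx_j.
\]
These satisfy $\|w\|_L\leq4\Delta$ and $\|z\|_L\leq4k\Delta\leq4\Delta^2$. Moreover $z\equiv P(x_i)\pmod{Q\OK}$, where
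\begin{equation}\label{poly}
P(X)=2X^2+(u-v-2w)X+w^2+vw.
\end{equation}
The ring $\OK/Q\OK$ is a product of $tD$ fields of odd prime order. As in Example~\ref{ET}, for given $u,v,w$ there are therefore at most $(2/3)^{tD}Q^D$ possible classes of $z$.

By \eqref{amgm}, distinct elements of one class modulo $Q\OK$ are at distance at least $1$ in $\|\cdot\|_L$. Comparing volumes, a ball of radius $R$ contains at most $(2R+1)^D$ of them. Hence
\[
|A+A|\leq k^2\cdot Q^D(9\Delta)^D\cdot(2/3)^{tD}Q^D(9\Delta^2)^D.
\]
Since $kQ^D\leq2n(50\Delta^2)^D$, the choice \eqref{choice} gives
\[
|A+A|\leq4n^2\big(202500\,\Delta^7(2/3)^t\big)^D\leq 4^{1-D}n^2\leq2^{-D}n^2.
\]
As $n\leq Q^D$, this is at most $n^{2-c}$ with $c=1/\log_2Q$. Note that $Q$ depends only on $\delta$, while $n\to\infty$ with $D$.

{\em The differences.} It remains to show that if
\begin{equation}\label{quad}
\mathbf{a}(i_1,u_1)+\mathbf{a}(i_2,u_2)=\mathbf{a}(i_3,u_3)+\mathbf{a}(i_4,u_4),
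\end{equation}
and the indices on the two sides have the same sum, then the two sides have the same summands. The second and fourth coordinates give $\{u_1,u_2\}=\{u_3,u_4\}$, so we may assume that $u_1=u_3=u$ and $u_2=u_4=v$. The condition on the indices becomes $i_1+i_2=i_3+i_4$. Put
\[
h=i_1-i_3,\qquad h'=i_1-i_4.
\]
If $h=0$ we are done. If $h\neq0$ and $h'=0$, the third coordinate gives $(u-v)(x_{i_1}-x_{i_3})=0$. Then $u=v$, and again we are done.

Suppose that $hh'\neq0$. By \eqref{xi} and the first coordinate of \eqref{quad},
\[
\frac{2D}{m}|hh'|=|\phi(i_1)+\phi(i_2)-\phi(i_3)-\phi(i_4)|\leq D,
\]
so $|hh'|\leq m/2$. Consider the algebraic integers
\[
\xi=x_{i_1}-x_{i_3},\qquad \eta=2(x_{i_1}-x_{i_4})+u-v.
\]
By \eqref{spacing} and $D>k$ we have $0<|\xi|\leq4D|h|$ and $0<|\eta|\leq9D|h'|$. Thus $0<|\xi\eta|\leq18D^2m$. For $\zeta\in\{\xi,\eta\}$, the second part of \eqref{xi} gives $\sum_{j\geq2}\sigma_j(\zeta)^2\leq25D\Delta^2$, and so
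\[
\prod_{j=2}^D|\sigma_j(\zeta)|\leq\Big(\frac{1+25D\Delta^2}{D}\Big)^{D/2}\leq(6\Delta)^D.
\]
Using \eqref{large}, we find
\[
0<|\Nm(\xi\eta)|\leq18D^2m(6\Delta)^{2D}<Q^D.
\]
On the other hand, take $w=x_{i_1}+x_{i_2}=x_{i_3}+x_{i_4}$ in \eqref{poly}. The third coordinate of \eqref{quad} gives
\[
\xi\eta=P(x_{i_1})-P(x_{i_3})\equiv0\pmod{Q\OK}.
\]
So $Q^D$ divides $\Nm(\xi\eta)$, a contradiction. \qed
\end{proof}

The construction gives no such saving for $A-A$, because the analog of \eqref{poly} for differences is linear.

\begin{ques}
Do totally distinct consecutive differences imply $|A-A|\gg_\epsilon|A|^{2-\epsilon}$?
\end{ques}

\section{Almost convex sets and $|A+B|$}
\label{sec:3}

In this section we prove Theorem~\ref{kakeya}. Put $\beta(\delta)=\liminf_{n}\log s_\delta(n)/\log n$, which can only increase as $\delta$ decreases. Propositions~\ref{upperK} and~\ref{lowerK} below show that for all $k\geq2$,
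\[
\beta\Big(\frac1k\Big)\leq1+\alpha_{2k-1},\qquad \beta\Big(\frac1{10k}\Big)\geq1+\alpha_k,
\]
and the theorem follows on letting $k\to\infty$.

\begin{proposition}\label{upperK}
Let $k\geq2$ and $n=kN$. There are $(1/k)$-convex sets $A,B\subset\{1,\ldots,6n^2\}$ of size $n$ with
$$|A+B|\leq4k^3NF_{2k-1}(N).$$
\end{proposition}

\begin{proof}
Take a set $T$ of size $F_{2k-1}(N)$ and integers $x_d$ such that $x_d+jd\in T$ for $1\leq d\leq N$ and $|j|<k$. Replace each $x_d$ by its residue in $[0,N)$. The progressions now lie in the set $T'$ of integers in $(-kN,kN)$ that are congruent modulo $N$ to an element of $T$, and $|T'|\leq2k|T|$.

Put $M=3k^2N$. For $1\leq d\leq N$ and $0\leq u<k$ define
\[
a(d,u)=Md+2k(x_d+ud)+u^2,\qquad b(d,u)=Md+2kud+u^2,
\]
and let $A$ and $B$ be the two sets so obtained. Both $a(d,u)$ and $b(d,u)$ lie in $[Md,M(d+1))$. In both sets the step from $(d,u)$ to $(d,u+1)$ is $2kd+2u+1$, and these steps increase strictly. There are $N-1$ other consecutive differences, so both sets are $(1/k)$-convex. Finally, with $w=d+d'$ we have
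\[
a(d,u)+b(d',v)=(M+2kv)w+u^2+v^2+2k\big(x_d+(u-v)d\big).
\]
This is determined by $u$, $v$, $w$ and an element of $T'$. \qed
\end{proof}

For the converse we need progressions with arbitrary distinct differences. The following lemma is due to Green and Ruzsa \cite[Section 2]{GR}, and we recall the short proof.

\begin{lemma}\label{GRlemma}
If $T\subset\Z$ contains $k$-term progressions with $N$ distinct common differences, one of which may be zero, then $F_k(N)\ll k^3|T|\log(2N)$.
\end{lemma}

\begin{proof}
Let $\mathcal{D}$ be the set of differences. For uniformly random $\theta\in[0,1)$ put $\pi(x)=\lfloor N\theta x\rfloor\bmod N$. Distinct integers have the same image with probability at most $2/N$. By Cauchy--Schwarz, we may fix $\theta$ with $|\pi(\mathcal{D})|\geq N/3$. A greedy choice gives a set $Y$ of $O(\log(2N))$ residues with $\pi(\mathcal{D})+Y=\Z/N\Z$. Since $\pi(x+jd)-\pi(x)-j\pi(d)\in\{0,\ldots,j\}$ modulo $N$, the set
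\[
\{\pi(x)-i+jy : x\in T,\ y\in Y,\ 0\leq i,j<k\}
\]
contains a $k$-term progression with every difference modulo $N$. Now take its preimage in $[0,kN)$. \qed
\end{proof}

\begin{proposition}\label{lowerK}
Let $k\geq2$, and let $A,B\subset\{1,\ldots,n^3\}$ be $(1/(10k))$-convex sets of size $n$. Then for every $\epsilon>0$,
$$|A+B|\gg_{k,\epsilon}n^{1+\alpha_k-\epsilon}.$$
\end{proposition}

As in \cite{RSSS}, we look at translates of neighboring elements of $A$ in short pieces of $A+B$. We use $k$ neighbors instead of two, and round them to a progression.

\begin{proof}
We may assume that $n$ is large. In each set, call an index {\em good} if its consecutive difference survives the deletion. Let $\mu$ be the median of the good differences of $B$. By symmetry we may assume that the corresponding median for $A$ is at most $\mu$. The elements $b_j$ with $b_{j+1}-b_j\geq\mu$ form a set $B'$ of size at least $n/3$, and any two of them differ by at least $\mu$.

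Let $d_i$ denote the consecutive differences of $A$. At least $n/3$ good indices $j$ have $d_j\leq\mu$. Hence there are at least $n/3-n/10-k\geq n/5$ indices $i$ such that $i,\ldots,i+k-1$ are all good and $d_{i+k-1}\leq\mu$. For these, $d_{i+k-1}-d_i$ is an integer in $[1,n^3]$. By pigeonholing we find $\lambda\geq1$ and a set $I$ of such indices, any two at least $k$ apart, with
\[
|I|\gg_k n/\log n,\qquad \lambda\leq d_{i+k-1}-d_i<2\lambda\quad(i\in I).
\]
If $i<i'$ lie in $I$, then $d_{i'}>d_{i+k-1}\geq d_i+\lambda$. So the integers $\lfloor d_i/\lambda\rfloor$, $i\in I$, are distinct. Also $0\leq a_{i+u}-a_i-ud_i<2k\lambda$ for $0\leq u<k$. Thus for every $b$,
\begin{equation}\label{round}
0\leq\Big\lfloor\frac{a_{i+u}+b}{\lambda}\Big\rfloor-\Big\lfloor\frac{a_i+b}{\lambda}\Big\rfloor-u\Big\lfloor\frac{d_i}{\lambda}\Big\rfloor<3k.
\end{equation}

For $t\in\Z$, let $N_t$ count the pairs $(i,b)\in I\times B'$ with $a_i+b\in[t\mu,(t+1)\mu)$. Each $i$ occurs in at most one of these pairs, so $N_t\leq n$. For each such pair, the numbers $a_{i+u}+b$ with $0\leq u<k$ lie in
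\[
S_t=(A+B)\cap[t\mu,(t+k)\mu).
\]
By \eqref{round}, the set $\{\lfloor s/\lambda\rfloor-j : s\in S_t,\ 0\leq j<3k\}$ contains $k$-term progressions with $N_t$ distinct differences. When $N_t\geq1$, Lemma~\ref{GRlemma} gives
\[
|S_t|\log n\gg_kF_k(N_t)\gg_{k,\epsilon}N_t^{\alpha_k-\epsilon/2}\geq N_t\,n^{\alpha_k-1-\epsilon/2}.
\]
We sum over $t$, using $\sum_t|S_t|\leq k|A+B|$ and $\sum_tN_t=|I||B'|\gg_kn^2/\log n$. \qed
\end{proof}

The two sets in Proposition~\ref{upperK} play different roles, and only one of them carries the progressions of $T$.

\begin{ques}
Does Theorem~\ref{kakeya} remain true if we require $B=A$?
\end{ques}

\section{Totally distinct differences and $|A+A-A|$}
\label{sec:4}

From now on, $A$ has $n\geq2$ elements and totally distinct consecutive differences. By the remark in Section~\ref{sec:2} we may assume that $A\subset\Z$. Let $T_3(A)$ be the number of solutions in $A$ of $x_1+x_2+x_3=x_4+x_5+x_6$, so that
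\[
T_3(A)=\int_0^1|f(\theta)|^6\,d\theta,\qquad f(\theta)=\sum_{a\in A}e^{2\pi ia\theta}.
\]

\begin{proposition}\label{T3}
We have $T_3(A)\ll n^4\log^5n$.
\end{proposition}

For convex sets the bound $n^{4+\epsilon}$ is due to Cushman, Demeter and Wu \cite{CDW}, and the squares show that the exponent is sharp. By Cauchy--Schwarz, any positive proportion of the triples in $A^3$ produces $\gtrsim n^2$ elements of $A+A-A$. This is the kind of statistical statement discussed in \cite[Section 4]{RSSS}.

Like \cite{CDW}, we use blocks of consecutive elements and the Hilbert transform. Separating a square function from its mean follows the high-low method of \cite{GMW}. We need the vector-valued form of M. Riesz's theorem (see \cite{Gr}). If $S_j$ are the Fourier projections to arbitrary intervals of integers, then for $q\geq2$ and an absolute constant $C\geq1$,
\begin{equation}\label{riesz}
\Big\|\Big(\sum_j|S_jg_j|^2\Big)^{1/2}\Big\|_q\leq Cq\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_q.
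\end{equation}

\begin{proof}
Since $|f|\leq n$, it suffices to show that
\begin{equation}\label{level}
\meas\{|f|>\lambda\}\ll \frac{n^4\log^4n}{\lambda^6}\qquad(1\leq\lambda\leq n),
\end{equation}
and to integrate against $6\lambda^5\,d\lambda$. Put $q=10\log n$ and $\ell=\lceil(4eCqn/\lambda)^2\rceil$. We claim that the measure is at most $8\ell^2/\lambda^2+n^{-10}$, which gives \eqref{level}. For $\ell>n$ the claim follows from Parseval, so suppose that $\ell\leq n$.

Split $A$ into at most $2n/\ell$ blocks of at most $\ell$ consecutive elements. Write $f=\sum_jf_j$ accordingly, and set $g=\sum_j|f_j|^2$. For $s\neq0$, the Fourier coefficient $\widehat g(s)$ counts the pairs in a common block with difference $s$. There is at most one such pair for each difference of indices, so $0\leq\widehat g(s)\leq\ell$. Also $\widehat g(0)=n$ and $\sum_s\widehat g(s)\leq n\ell$. Hence $\|g-n\|_2^2\leq n\ell^2$. On the set $\Omega=\{g>2n\}$ we have $g\leq2(g-n)^2/n$, and so
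\begin{equation}\label{omega}
\int_\Omega g\leq2\ell^2.
\end{equation}

Let $S_j$ be the projection to the smallest interval containing the $j$th block. These intervals are disjoint and $S_jf_j=f_j$. Thus $f=G+H$, where
\[
G=\sum_jS_j(f_j1_{\Omega^c}),\qquad H=\sum_jS_j(f_j1_\Omega).
\]
By orthogonality and \eqref{omega}, $\|H\|_2^2\leq2\ell^2$. So $|H|>\lambda/2$ on a set of measure at most $8\ell^2/\lambda^2$. By Cauchy--Schwarz and \eqref{riesz},
\[
\|G\|_q\leq(2n/\ell)^{1/2}\cdot Cq\cdot(2n)^{1/2}\leq\frac{\lambda}{2e}.
\]
So $|G|>\lambda/2$ on a set of measure at most $e^{-q}=n^{-10}$. This proves the claim. \qed
\end{proof}

\section{Difference sets and sumsets}
\label{sec:5}

In this section we deduce Theorem~\ref{lower} from Proposition~\ref{T3}. This step is not new. It is the argument used for convex sets in \cite{CDW}, which builds on the third energy method of \cite{SS}. Let $r_{A\pm A}(s)$ count the representations of $s$ as a sum or a difference of two elements of $A$, and put
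\[
E_3(A)=\sum_sr_{A-A}(s)^3.
\]

\begin{lemma}[cf. \cite{Sc}]\label{E3}
We have $E_3(A)\ll n^3\log n$.
\end{lemma}

\begin{proof}
Suppose that $r_{A-A}(s)\geq\tau\geq2$. List the representations $s=a_i-a_j$ by increasing $i$, so that $j$ increases too. At least $\tau/4$ of the steps $(i,j)\to(i+h,j+h')$ in this list have $h+h'\leq8n/\tau$. Each step satisfies $a_{i+h}-a_i=a_{j+h'}-a_j$, so $(i,h,h')$ determines $j$ and then $s$. There are thus $O(n^3/\tau^3)$ such $s$. We sum over dyadic $\tau$. \qed
\end{proof}

\subsubsection{Proof of Theorem \ref{lower}}

\begin{proof}
Put $\rho=n^2/|A-A|$, and call a difference popular if it has at least $\rho/6$ representations. At most $n^2/6$ pairs have an unpopular difference. So for at least $n^3/2$ triples $(a,b,c)$, the differences $a-b$, $b-c$ and $a-c$ are all popular. At most $E_3(A)$ pairs of triples have the same value of $(a-b,b-c)$. By Cauchy--Schwarz, our triples give $\gg n^6/E_3(A)$ such values. Each accounts for $\gg\rho^3$ solutions of
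\[
(x_1-x_2)+(x_3-x_4)=x_5-x_6,
\]
and different values give different solutions. By Proposition~\ref{T3} and Lemma~\ref{E3},
\[
n^6\rho^3\ll T_3(A)E_3(A)\ll n^7\log^6n,
\]
which is the first bound.

Now put $\rho=n^2/|A+A|$, and call a sum popular if it has at least $\rho/8$ representations. Let $A'$ consist of the $a\in A$ for which $a+b$ is popular for at least $3n/4$ elements $b\in A$. At most $n^2/8$ pairs have an unpopular sum, so $|A'|\geq n/2$. By Cauchy--Schwarz, $\sum_sr_{A'-A'}(s)^2\gg n^2\rho$. Hence there are $\tau\geq1$ and a set $P$ on which $r_{A'-A'}\geq\tau$, such that
\begin{equation}\label{dyadic}
|P|\tau^2\gtrsim n^2\rho,\qquad |P|\tau^3\leq E_3(A)\lesssim n^3.
\end{equation}
There are at least $|P|\tau n/2$ triples $(a,a',b)\in A'\times A'\times A$ with $a-a'\in P$ and both $a+b$ and $a'+b$ popular. As before, they give $\gg(|P|\tau n)^2/E_3(A)$ values of $(a+b,a'+b)$. Each value accounts for $\gg\rho^2\tau$ solutions of
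\[
(x_1+x_2)-(x_3+x_4)=x_5-x_6.
\]
By \eqref{dyadic},
\[
n^7\gtrsim T_3(A)E_3(A)\gg n^2\rho^2|P|^2\tau^3=n^2\rho^2\,\frac{(|P|\tau^2)^3}{|P|\tau^3}\gtrsim n^5\rho^5.
\]
Thus $\rho\lesssim n^{2/5}$, which is the second bound. \qed
\end{proof}

\end{document}
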